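\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\m}{\mathfrak{m}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\rk}{rk}

\begin{document}
\title{Degenerations of K3 Surfaces of Arbitrary Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} We study the central fibre of the relative log canonical model of a semistable degeneration of polarised K3 surfaces, of any degree and any Kulikov type. We find the exact number of generators and of relations of its section ring in each degree. In degree two this recovers Thompson's two cases, and in degree four it gives exactly five. We also show that the theorems of Mayer and Saint-Donat on base points, very ampleness and quadric equations extend to all such fibres. \end{abstract}

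\maketitle

\section{Introduction}

This paper determines the generators and relations of the fibres that occur in relative log canonical models of semistable degenerations of polarised K3 surfaces. No restriction is placed on the degree or on the monodromy.

The projective models of a smooth K3 surface were described by Mayer \cite{mayer} and Saint-Donat \cite{sd}. Shepherd-Barron \cite{sb} showed that a polarisation extends to a nef line bundle on a suitable Kulikov model of a degeneration, so one may ask for a similar description of the limit. Thompson \cite[Theorem 3.1]{th} found one in degree two: the central fibre of the relative log canonical model is a sextic in $\PP(1,1,1,3)$ or a complete intersection of degree $(2,6)$ in $\PP(1,1,1,2,3)$. Degree two has since been studied further by Laza \cite{laza} and Alexeev-Engel-Thompson \cite{aet}. In degree four, Shah \cite{shah} found limits using geometric invariant theory and Jones \cite{jones} has described the stable models of Tyurin degenerations.

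Thompson's proof examines the components of the central fibre in turn. As Laza points out \cite{laza}, the number of possible components and gluings grows very quickly with the degree. We work instead with the whole fibre, and show that the general member of the polarising linear system is always a stable curve. The ring of the fibre can then be computed by cutting this curve at sets of one, two and three nodes. Here is a short form of our main results, Theorems \ref{main} and \ref{sdthm}.

\begin{theorem} Let $\pi\colon X \to \Delta$ be a semistable degeneration of K3 surfaces with $\omega_X \cong \calO_X$, and let $H$ be a nef divisor on $X$ with $H_t^2 = 2g-2>0$. Let $Y$ be the central fibre of the relative log canonical model and $L$ the induced ample line bundle. Then $Y$ is a sextic in $\PP(1,1,1,3)$, a quartic in $\PP^3$, or has a minimal embedding
\[Y \subset \PP(1^{g+1},2^a,3^b)\]
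with equations of degree at most six. The integers $a$, $b$ and the number of equations of each degree are given by the formulae \eqref{ab} and Table \ref{maintab}. Furthermore:
\begin{itemize}
\item $|L|$ has base points if and only if $Y$ contains a genus one curve of degree $1$.
\item If $Y$ is not a double plane and contains no genus one curve of degree at most $2$, then $L$ is very ample and $Y \subset \PP^g$ is projectively normal.
\item If $L$ is very ample, $g \geq 5$ and $Y$ is not a quintic in $\PP(1,1,1,2)$, then the ideal of $Y$ is generated by quadrics unless $Y$ contains a plane cubic without containing its plane.
\end{itemize}
\end{theorem}

Unlike \cite{th}, we do not assume that $H$ is effective or flat over $\Delta$. In fact the results hold for every polarised semi log canonical K3 surface, smoothable or not, and for this class we find exactly which ambient spaces occur. In degree four there are five, and all of them arise from degenerations (Table \ref{lowtab}).

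\section{Background Material}\label{background}

We work over $\C$. A degeneration of K3 surfaces $\pi\colon X \to \Delta$ over the unit disc is \emph{semistable} if $X$ is smooth and the central fibre $X_0$ is a reduced normal crossings divisor. The components of $X_0$ are assumed to be K\"ahler, and we shrink $\Delta$ when necessary. By the theorems of Kulikov, Persson-Pinkham and Shepherd-Barron, recalled in \cite[Section 2]{th}, any degeneration of polarised K3 surfaces may be brought into the following form by base change and birational modification.

\begin{assumption}\label{ass} $\pi\colon X \to \Delta$ is a semistable degeneration of K3 surfaces with $\omega_X \cong \calO_X$, and $H$ is a divisor on $X$ that is nef over $\Delta$ and has $H_t^2 = 2g-2>0$. \end{assumption}

By the base point free theorem \cite[Theorem 3.3]{ancona} (see also \cite{sb}), there is a birational morphism
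\[\phi\colon X \longrightarrow X^c := \mathbf{Proj}_\Delta \bigoplus_{n \geq 0} \pi_*\calO_X(nH)\]
to the \emph{relative log canonical model}, and $\calO_X(H)$ is the pull-back of a relatively ample line bundle. We write $Y = \phi(X_0)$, and $L$ for the restriction of this bundle to $Y$.

\begin{definition} A \emph{polarised slc K3 surface} $(Y,L)$ is a connected projective semi log canonical (slc) surface $Y$ with $\omega_Y \cong \calO_Y$ and $H^1(Y,\calO_Y)=0$, together with an ample line bundle $L$. \end{definition}

The following lemma is well known.

\begin{lemma}\label{fibre} Under Assumption \ref{ass}, $(Y,L)$ is a polarised slc K3 surface. \end{lemma}
\begin{proof} We have $K_{X^c} = \phi_*K_X \sim 0$, so $\phi$ is crepant and $X^c$ is canonical and Gorenstein. The pair $(X^c,Y)$ is log canonical, as $(X,X_0)$ is. By adjunction $Y$ is slc with $\omega_Y \cong \calO_Y$. Finally, $\chi(\calO_Y)=2$ by flatness, so $H^1(\calO_Y)=0$. \end{proof}

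The \emph{strata} of an slc pair are its irreducible components and the images of the log canonical centres of its normalisation. The next result is \cite[Theorems 1.7 and 1.11]{fujino}, apart from the last sentence, which follows from \cite[Theorem 1.2]{fujino} and \cite[Proposition 4.8]{ambro2}.

\begin{theorem}\label{vanish} Let $(Y,\Theta)$ be a projective slc pair and $L$ a line bundle with $L-K_Y-\Theta$ ample. Then $H^i(Y,L) = H^i(Y,\calI_Z \otimes L)=0$ for every stratum $Z$ and all $i>0$. Every stratum that is minimal under inclusion is normal. \end{theorem}

For a polarised slc K3 surface, this and Serre duality give $H^1(Y,L^n)=0$ for all $n \in \mathbb{Z}$ and $\chi(L^n) = \frac12 n^2L^2+2$. So $L^2 = 2g-2$ for an integer $g \geq 2$, the \emph{genus}, and $h^0(Y,L)=g+1$. We write $R(Y,L) = \bigoplus_{n\geq 0} H^0(Y,L^n)$.

Now let $B$ be a connected projective nodal curve, with canonical ring $R(B) = \bigoplus_{n \geq 0} H^0(B,\omega_B^n)$. Genus always means arithmetic genus. A \emph{cut of size $\delta$} is a decomposition $B = B' \cup B''$ into connected subcurves that meet in $\delta$ nodes. It is \emph{essential} if both sides have positive genus; this is automatic if $B$ is stable and $\delta \leq 2$. The \emph{blocks} of $B$ are the connected components obtained by normalising its separating nodes. We call $B$ \emph{hyperelliptic} if it has a finite morphism of degree two to $\PP^1$. In that case the canonical map is a double cover of a rational normal curve.

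\begin{theorem}\label{noether} \textup{\cite[Section 3]{cfhr}, \cite[Theorem 3.3]{ft}} If $B$ has positive genus and no separating nodes, then $\omega_B$ is globally generated. If $B$ is stable, not hyperelliptic and has no cut of size at most two, then $R(B)$ is generated in degree one. \end{theorem}

Finally, we need Ghezzi's extension of Green's Strong Castelnuovo Lemma, which was conjectured by Cavaliere, Rossi and Valla.

\begin{theorem}\label{scl} \textup{\cite{ghezzi}} Let $\Gamma$ be a finite set of distinct points spanning $\PP^r$, with $r\geq 2$. Let $S$ and $S_\Gamma$ be the coordinate rings of $\PP^r$ and $\Gamma$. If $\mathrm{Tor}^S_{r-1}(S_\Gamma,\C)_r \neq 0$, then $\Gamma$ lies on a rational normal curve or on the union of two proper linear subspaces whose dimensions add up to $r$. \end{theorem}

\section{Degenerations of K3 Surfaces of Arbitrary Degree}\label{results}

Let $(Y,L)$ be a polarised slc K3 surface of genus $g$. We show in Proposition \ref{elephant} that a general $C \in |L|$ is a stable curve of genus $g$. Our formulae involve four integers, which can be read off from $C$.

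Call a stable curve \emph{prime} if it has no essential cut of size at most three. We break $C$ into prime curves as follows. Begin with the stabilisations of the blocks of $C$ of genus at least two. If one of these curves is not prime, choose an essential cut of least size $\delta \in \{2,3\}$. Replace the curve by the two curves obtained by attaching a $\PP^1$ to each side at the $\delta$ points and stabilising. Both have smaller genus, so on repeating this we arrive at a finite list of \emph{prime pieces}.

\begin{definition}\label{invs} Let $\kappa$ be the number of connected components of the base locus of $|L|$, and let $\nu$ be the degree of its one-dimensional part. For a prime curve $P$ of genus $\gamma$, put
\[(q(P),\tau(P)) = \begin{cases} (0,0) & \text{if $P$ is hyperelliptic,}\\ (\gamma-2,\gamma-2) & \text{if $P$ is exceptional,}\\ (\gamma-2,1) & \text{otherwise.}\end{cases}\]
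Here $P$ is \emph{exceptional} if it is not hyperelliptic and its canonical model lies on an irreducible surface of degree $\gamma-2$ in $\PP^{\gamma-1}$, as happens for trigonal curves and plane quintics. Let $q$ and $\tau$ be the sums of $q(P)$ and $\tau(P)$ over the prime pieces of $C$. \end{definition}

Proposition \ref{qtau} will show that $q$ and $\tau$ do not depend on the choice of cuts. Set
\begin{equation}\label{ab} a = g-2+\nu+\kappa-q, \qquad b = 3\nu+\kappa. \end{equation}

\begin{theorem}\label{main} Let $(Y,L)$ be a polarised slc K3 surface of genus $g$, for instance the fibre $\phi(X_0)$ of a degeneration satisfying Assumption \ref{ass}.
\begin{itemize}
\item If $g=2$ and $\kappa=0$, then $Y$ is a sextic $\{z^2 = f_6(x_i)\} \subset \PP(1,1,1,3)$.
\item If $g=3$ and $q=1$, then $Y$ is a quartic in $\PP^3$.
\item In all other cases the minimal generators of $R(Y,L)$ embed $Y$ in the space $\PP(1^{g+1},2^a,3^b)$, and the minimal generators and relations are exactly those counted in Table \ref{maintab}.
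\end{itemize}
\end{theorem}

\begin{table}
\caption{Minimal generators and relations of $R(Y,L)$.}
\label{maintab}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|}
\hline
Degree & Generators & Relations\\
\hline
1 & $g+1$ & $0$\\
2 & $a$ & $\binom{g-2}{2}+a$\\
3 & $b$ & $(g-2)a+b+\tau-1$\\
4 & $0$ & $\binom{a+1}{2}+gb-5\nu-3\kappa$\\
5 & $0$ & $ab-5\nu-\kappa$\\
6 & $0$ & $\binom{b+1}{2}$\\
\hline
\end{tabular}
\end{table}

The second theorem recognises the special cases on the surface itself. A \emph{genus one curve} is a reduced connected curve $E \subset Y$ with $h^1(\calO_E)=1$, and its degree is $L.E$. It is allowed to lie in the double locus of $Y$.

\begin{theorem}\label{sdthm} Let $(Y,L)$ be a polarised slc K3 surface of genus $g$.
\begin{itemize}
\item[(i)] $|L|$ has base points if and only if $Y$ contains a genus one curve of degree $1$.
\item[(ii)] Suppose that $|L|$ is base point free. Then $L$ is very ample if and only if $R(Y,L)$ is generated in degree one. This fails if and only if $Y$ contains a genus one curve of degree $2$, or $Y = \{z^2=f_6(x_i)\} \subset \PP(1,1,1,3)$ with $L = \calO(1)$ or $\calO(2)$.
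\item[(iii)] Suppose that $L$ is very ample and $g \geq 5$. Then the ideal of $Y \subset \PP^g$ fails to be generated by quadrics if and only if $Y$ contains a reduced plane cubic whose plane does not lie in $Y$, or $Y$ is a quintic in $\PP(1,1,1,2)$ with $L = \calO(2)$.
\end{itemize}
\end{theorem}

Our last result says which ambient spaces occur.

\begin{prop}\label{sharp} Fix $g \geq 2$.
\begin{itemize}
\item[(i)] A triple $(\nu,\kappa,q)$ of non-negative integers arises from a polarised slc K3 surface of genus $g$ if and only if
\[\nu+\kappa \leq g-1, \qquad \kappa>0 \text{ if } \nu>0, \qquad \nu+\kappa+q \leq g-2 \text{ if } q>0.\]
\item[(ii)] For each $1 \leq \kappa \leq g-1$ there is a degeneration satisfying Assumption \ref{ass} for which the base locus of $|L|$ consists of exactly $\kappa$ points.
\item[(iii)] In degrees two and four the possibilities are those in Table \ref{lowtab}, and each is realised by a degeneration satisfying Assumption \ref{ass}.
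\end{itemize}
\end{prop}

\begin{table}
\caption{The fibres of degrees two and four. Exponents denote repetition.}
\label{lowtab}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|l|l|}
\hline
$L^2$ & Base locus & Ambient space & Degrees of equations\\
\hline
2 & Empty & $\PP(1^3,3)$ & $6$\\
 & One point & $\PP(1^3,2,3)$ & $2,6$\\
\hline
4 & Empty & $\PP^3$ & $4$\\
 & Empty & $\PP(1^4,2)$ & $2,4$\\
 & One point & $\PP(1^4,2^2,3)$ & $2^2,3^2,4^3,5,6$\\
 & Two points & $\PP(1^4,2^3,3^2)$ & $2^3,3^4,4^6,5^4,6^3$\\
 & A $\PP^1$ of degree one & $\PP(1^4,2^3,3^4)$ & $2^3,3^6,4^{10},5^6,6^{10}$\\
\hline
\end{tabular}
\end{table}

\begin{remark} As $H^1(Y,L^n)=0$, the sheaves $\pi_*\calO_X(nH)$ are locally free with fibres $H^0(Y,L^n)$ at $0$. So the presentation in Theorem \ref{main} lifts to the relative log canonical algebra near $0$. For $g \geq 4$ we do not determine which of the triples in Proposition \ref{sharp}(i) arise from smoothable surfaces. We also do not list the singularities of $Y$, as is done in \cite{th} for $g=2$. \end{remark}

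\subsection{Relation to Other Results}

For smooth $Y$, Theorem \ref{sdthm} is due to Mayer \cite{mayer} and Saint-Donat \cite{sd}. The first two rows of Table \ref{lowtab} are Thompson's hyperelliptic and unigonal cases. His proof needs the degree two hypothesis to control fixed double curves \cite[Proposition 5.5]{th}, and Proposition \ref{elephant} replaces that step in all degrees. The fifth and sixth rows of the table have no counterpart among K3 surfaces of degree four with rational double points.

Canonical rings of singular curves have a large literature. The base locus of the canonical system was found by Catanese \cite{catanese}. Mendes Lopes \cite{ml} computed the rings of fibres of genus two and three, and Konno \cite{konno} bounded the degrees of generators and relations of relative canonical algebras in any genus. Schreyer \cite{schreyer} proved Petri's theorem for singular curves with a simple $(g-2)$-secant, and Bayer-Eisenbud \cite{be} related the syzygies of graph curves to cuts. We need exact counts for all stable curves, which are obtained in Sections \ref{freesect} and \ref{basesect}.

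\section{Curves on Degenerate Fibres}

Throughout this section $(Y,L)$ is a polarised slc K3 surface of genus $g$. We study the general member of $|L|$ with the log canonical threshold argument of Ambro \cite{ambro1} and Kawamata \cite{kawamata}.

\begin{lemma}\label{nonvan} Let $\Theta$ be an effective $\Q$-divisor such that $(Y,\Theta)$ is slc and $L-\Theta$ is ample. Then no stratum of $(Y,\Theta)$ lies in the base locus of $|L|$. \end{lemma}
\begin{proof} It is enough to treat a minimal stratum $Z$. By Theorem \ref{vanish}, $Z$ is normal and $H^0(Y,L) \to H^0(Z,L)$ is surjective, so we must show that $H^0(Z,L) \neq 0$. This is clear if $Z$ is a point. If $Z$ is a surface then $Z=Y$, and $h^0(Y,L)=g+1$.

If $Z$ is a curve, it is the image of a boundary component of coefficient one on the normalisation of $Y$. Let $\tilde Z$ be the normalisation of that component and $d$ the degree of $\tilde Z \to Z$. The Hurwitz formula and adjunction give
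\[d(2g(Z)-2) \leq 2g(\tilde Z)-2 \leq d\,\Theta.Z < d\,L.Z.\]
As also $L.Z>0$, Riemann-Roch gives $h^0(Z,L)>0$. \end{proof}

\begin{prop}\label{elephant} A general member $C = \{x_0=0\}$ of $|L|$ is a stable curve of genus $g$, and $R(Y,L)/(x_0) \cong R(C)$. At each point of $C$, either $Y$ is normal, or $Y$ has a double normal crossing and $C$ is transverse to the double curve. \end{prop}
\begin{proof} By Lemma \ref{nonvan} with $\Theta=0$, the curve $C$ contains no stratum of $Y$. So the largest $c$ for which $(Y,cC)$ is slc is positive. Suppose that $c<1$. Then there is a stratum of $(Y,cC)$ along which $(Y,C)$ is not slc. By Bertini's theorem it lies in the base locus of $|L|$, contradicting Lemma \ref{nonvan} with $\Theta=cC$.

Thus $(Y,C)$ is slc, and $C$ is nodal by adjunction \cite[Theorem 2.3]{kollar2}. It is connected because $H^1(Y,L^{-1})=0$, and $\omega_C \cong L|_C$ is ample of degree $2g-2$. The statement about rings follows from $H^1(Y,L^n)=0$. Finally, $Y$ is smooth at smooth points of $C$. Near a node it is the total space of a deformation of that node, so has the form $uv=f(x_0)$. This is normal if $f \neq 0$ and a double normal crossing if $f=0$. \end{proof}

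Fix a general $C$. As $x_0$ is a nonzerodivisor, $R(Y,L)$ and $R(C)$ have the same numbers of minimal generators and relations, apart from the generator $x_0$. Also, $|L|$ and $|\omega_C|$ have the same base scheme $N$.

Let $C_1,\ldots,C_m$ be the blocks of $C$ of positive genus, let $g_i$ and $\omega_i$ be their genera and dualising sheaves, and let $D_i \subset C_i$ be the reduced divisor of separating nodes of $C$. The other blocks are smooth rational curves.

\begin{lemma}\label{base} We have $H^0(\omega_C) = \bigoplus_i H^0(\omega_i)$ and $\calI_N\,\omega_C = \bigoplus_i \omega_i$. The scheme $N$ is the reduced union of the separating nodes and the blocks of genus zero. Moreover
\[\sum_i \deg D_i = \nu+2\kappa, \qquad m = \nu+\kappa+1.\]
\end{lemma}
\begin{proof} A section of $\omega_C$ has zero residue at each separating node. This gives the first equality, and the description of $N$ follows as each $\omega_i$ is globally generated. So a connected component of $N$ is a point or a tree of rational curves. If it has degree $d \geq 0$, then by adjunction it meets $\bigsqcup C_i$ in $d+2$ points, which gives the sum. The incidence graph of the $C_i$ and the components of $N$ is a tree with $m+\kappa$ vertices and $\nu+2\kappa$ edges, which gives $m$. \end{proof}

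The next lemma turns cuts of $C$ into genus one curves.

\begin{lemma}\label{cutlem} Let $C = C' \cup C''$ be a cut of size $\delta$ whose nodes are non-normal points of $Y$; this holds for every cut if $|L|$ is base point free. Then $Y = Y' \cup Y''$ for complementary unions of components with $C' = C \cap Y'$ and $C'' = C \cap Y''$, and $E = Y' \cap Y''$ is a genus one curve of degree $\delta$. \end{lemma}
\begin{proof} The pull-back of $C$ to the normalisation of a component of $Y$ is ample, hence connected. If $|L|$ is base point free it is irreducible by Bertini's theorem, which gives the first remark. By Proposition \ref{elephant}, normalising $Y$ separates the nodes of the cut. So each of these pull-backs lies over $C'$ or over $C''$, and this defines $Y'$ and $Y''$. Both are connected in codimension one, and $L.E=\delta$. Give $E$ the scheme structure of the intersection, so that
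\begin{equation}\label{mv} 0 \longrightarrow \calO_Y \longrightarrow \calO_{Y'} \oplus \calO_{Y''} \longrightarrow \calO_E \longrightarrow 0 \end{equation}
is exact. The kernel of $\calO_{Y'} \oplus \calO_{Y''} \to \calO_{E_{\mathrm{red}}}$ agrees with $\calO_Y$ outside a finite set. As $Y$ is Cohen-Macaulay it equals $\calO_Y$, so $E$ is reduced.

By Serre duality, $H^2(\calO_{Y''})$ is dual to $H^0(\calI_{Y'})=0$ and $H^2(\calI_{Y''})$ is dual to $\Hom(\calI_{Y''},\calO_Y) = \Hom(\calI_{Y''},\calI_{Y''})$. Such an endomorphism is multiplication by a constant on each component of $Y'$, and the constants agree across the double curves of $Y'$. So $h^2(\calI_{Y''})=1$. The sequence
\[0 = H^1(\calO_Y) \to H^1(\calO_{Y''}) \to H^2(\calI_{Y''}) \to H^2(\calO_Y) \to 0\]
now gives $H^1(\calO_{Y''})=0$. The same holds for $Y'$, so \eqref{mv} gives $h^0(\calO_E) = h^1(\calO_E)=1$. \end{proof}

\section{Fibres without Base Points}\label{freesect}

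By Lemma \ref{base}, $|L|$ is base point free exactly when $C$ has no separating nodes. In this section $B$ is any stable curve of genus $\gamma \geq 2$ without separating nodes. The results will also be applied to blocks in the general case.

Choose general $s,s' \in H^0(\omega_B)$ and let $\Gamma = \{s=0\}$, a set of $2\gamma-2$ smooth points. The ring $A = R(B)/(s,s')$ is Gorenstein with Hilbert function $(1,\gamma-2,\gamma-2,1)$. The functional $w \mapsto \sum_{p \in \Gamma} \Res_p (w/ss')$ on $H^0(\omega_B^3)$ is nonzero, since this space surjects onto $\omega_B^3|_\Gamma$. By the residue theorem it factors through $A_3$. So multiplication on $V := A_1$ is described by the cubic form
\begin{equation}\label{cubic} F_B(u) = \sum_{p \in \Gamma} \Res_p \frac{u^3}{ss'}. \end{equation}

For a cubic form $F$, let $\partial F$ be the span of its first partial derivatives. Put $q(F) = \dim \partial F$, and let $\tau(F)$ be the dimension of the space of cubic forms $G$ with $\partial G \subset \partial F$. The link between this space and cubic relations is familiar from apolarity; see \cite{bbkt}. For any nodal curve $B$, let $Q(B)$ be the quotient of $\Sym H^0(\omega_B)$ by the ideal generated by the kernel of $\Sym^2H^0(\omega_B) \to H^0(\omega_B^2)$.

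\begin{lemma}\label{artin} Write $F=F_B$ and $\alpha = \gamma-2-q(F)$. Then
\begin{equation}\label{Qdim} \dim Q(B)_2 = 2\gamma-1+q(F), \qquad \dim Q(B)_3 = 3\gamma-2+2q(F)+\tau(F). \end{equation}
If $\gamma \geq 3$, then $R(B)$ has $\alpha$ minimal generators of degree two and none of higher degree. Unless $B$ is a plane quartic, it then has $\binom{\alpha+1}{2}$ minimal relations of degree four and none of higher degree. \end{lemma}
\begin{proof} If $\gamma=2$ then $Q(B)$ is a polynomial ring in two variables, and \eqref{Qdim} is clear. Let $\gamma \geq 3$. Since $V \times A_2 \to A_3$ is a perfect pairing, $V^2 \subset A_2$ has dimension $q(F)$ and $VA_2=A_3$. This gives the generators, and $\dim Q(B)_2 = 3\gamma-3-\alpha$. The kernel of $\Sym^2V \to A_2$ is the annihilator of $\partial F$, so the quotient of $\Sym V$ by these quadrics has dimension $\tau(F)$ in degree three. As $R(B)$ and $A$ have the same number of minimal relations of degree three,
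\[\dim Q(B)_3 + \gamma\alpha - (5\gamma-5) = \tau(F) + (\gamma-2)\alpha - 1.\]
This proves \eqref{Qdim}.

If $\gamma=3$, then $A$ is $\C[x]/(x^4)$ or $\C[x,y]/(x^2,y^2)$ with $\deg y=2$. For $\gamma \geq 4$, choose a complement $U$ to $V^2$ in $A_2$. Minimal relations are counted by the first Koszul homology of $A$ with respect to $V \oplus U$. In degree five the cycles are $A_3 \otimes U$, and they are boundaries of elements of $A_2 \otimes V \otimes U$. There are no cycles of higher degree. In degree four the cycles are $(A_3 \otimes V) \oplus (A_2 \otimes U)$. As $\dim V \geq 2$, the first summand is the boundary of $A_2 \otimes \bigwedge^2V$. Dividing the second by the remaining boundaries leaves $((A_2/V^2) \otimes U)/\bigwedge^2U = \Sym^2U$. \end{proof}

By \eqref{Qdim}, the numbers $q(F_B)$ and $\tau(F_B)$ do not depend on $s$ and $s'$. To compute them we use a case of Lov\'asz's theorem on general hyperplane sections of a family of subspaces \cite{lovasz}, for which we include a short proof.

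\begin{lemma}\label{lov} Let $U_1,\ldots,U_n$ be nonzero subspaces of a finite-dimensional vector space $U$, and let $h$ be a general linear form. Then there is a partition of $\{1,\ldots,n\}$ into sets $J$ such that
\[\dim \sum_i (U_i \cap \ker h) = \sum_J \Big(\dim \sum_{i \in J} U_i - 1\Big).\]
\end{lemma}
\begin{proof} Let $K$ be the kernel of $\bigoplus U_i \to U$, and define $\mu_h\colon K \to \C^n$ by $(u_i) \mapsto (h(u_i))$. Then $\ker\mu_h$ is the space of relations between the $U_i \cap \ker h$. The image of $\mu_h$ is orthogonal to $(1,\ldots,1)$. If it has dimension $n-1$, a dimension count shows that the partition with one part works.

Otherwise the image is orthogonal to a non-constant vector $(c_i)$. As $\mu_h$ has maximal rank in a linear family of maps, $\mu_{h'}(\ker \mu_h) \subset \operatorname{im}\mu_h$ for every $h'$. Hence $\sum c_iu_i=0$ for all $(u_i) \in \ker\mu_h$, so $\ker\mu_h$ is stable under multiplication by $(c_i)$. It therefore splits according to the level sets of $(c_i)$. The corresponding partial sums of the $U_i \cap \ker h$ are then independent, and we conclude by induction. \end{proof}

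\begin{lemma}\label{petri} If $B$ is prime and is neither hyperelliptic nor exceptional, then its canonical ideal has no minimal generators of degree three. \end{lemma}
\begin{proof} Suppose that it has one. By Theorem \ref{noether}, $R(B)/(s)$ is the coordinate ring of the general hyperplane section $\Gamma \subset \PP^r$, where $r=\gamma-2 \geq 2$. This ring is Gorenstein, and the symmetry of its resolution identifies $\mathrm{Tor}_1$ in degree $3$ with the dual of $\mathrm{Tor}_{r-1}$ in degree $r$. So Theorem \ref{scl} applies.

If $\Gamma$ lies on a rational normal curve then, as $|\Gamma|=2r+2$, that curve is the intersection of the quadrics through $\Gamma$. These quadrics lift to quadrics through $B$, whose intersection thus contains an irreducible surface of degree $r$ through $B$. This is excluded. So $\Gamma \subset \Lambda \cup \Lambda'$ for proper subspaces with $\dim\Lambda+\dim\Lambda'=r$.

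For $T \subset \Gamma$, let $\rk T$ be the number of conditions that $T$ imposes on linear forms and let $T^c = \Gamma - T$. Riemann-Roch gives
\[\lambda(T) := \rk T + \rk T^c - \rk\Gamma = 2\rk T - |T|.\]
This expresses the self-association of $\Gamma$; compare \cite{ep}. The function $\lambda$ is non-negative and submodular, and $\lambda(T) \equiv |T| \pmod 2$.

We claim that $\lambda(T)>0$ for $T \neq \emptyset,\Gamma$. If $\lambda(T)=0$, each linear form agrees on $T$ with one that vanishes on $T^c$. By the residue theorem, $w \mapsto \sum_{p \in T}\Res_p(w/s)$ then vanishes on products of linear forms, so on all of $H^0(\omega_B^2)$. But the only linear relation between these residues is that their sum over $\Gamma$ is zero. This proves the claim.

Now take $T = \Gamma \cap \Lambda$, so that $\lambda(T) \leq 1$. By the formula for $\lambda$, the complement of any one point of $\Gamma$ spans $\PP^r$, so $|T|,|T^c| \geq 2$. Therefore $\lambda(T)=1$, and $|T|$ and $|T^c|$ are odd and at least three.

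The rank function is invariant under the monodromy group of the general hyperplane section. This group contains every transposition of two points on the same component $Z$ of $B$. Indeed, if $Z$ is not a line, its dual variety is a hypersurface, which by biduality differs from the duals of the other components and of the nodes. A general tangent hyperplane to $Z$ thus gives one such transposition, and the others follow because the action on $\Gamma \cap Z$ is doubly transitive.

Suppose that $p \in T$ and $p' \in T^c$ lie on the same component. Then $T' = (T - \{p\}) \cup \{p'\}$ has $\lambda(T')=1$, so $\lambda(T \cap T')+\lambda(T \cup T') \leq 2$. But both terms are even and positive. Hence $T = \Gamma \cap B'$ for a subcurve $B'$.

Apply Lemma \ref{lov} to the linear spans of the components of $B'$, noting that a general hyperplane section of an irreducible curve spans a hyperplane in its span. We obtain a partition of $B'$ into subcurves $B_j$ with $\rk T = \sum_j (d_j-1)$, where $d_j = \dim H^0(\omega_B)|_{B_j}$. Let $Z_{jk}$ be the connected components of the complementary subcurve to $B_j$, and suppose that $Z_{jk}$ meets $B_j$ in $\delta_{jk}$ nodes. Then
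\[d_j = \gamma - \sum_k p_a(Z_{jk}), \qquad \deg B_j = 2\gamma-2-\sum_k \big(2p_a(Z_{jk})-2+\delta_{jk}\big),\]
so $1 = \lambda(T) = \sum_{j,k}(\delta_{jk}-2)$. As $B$ is prime, every proper subcurve meets its complement in at least three nodes. So the sum has only one term, and $B'$ and its complement form a cut of size three. Both sides have degree at least three, so the cut is essential. This is a contradiction. \end{proof}

\begin{prop}\label{qtau} The numbers $q(F_B)$ and $\tau(F_B)$ are the sums of $q(P)$ and $\tau(P)$ over the prime pieces $P$ of $B$. \end{prop}
\begin{proof} Suppose first that $B$ is prime. If it is hyperelliptic then $\dim Q(B)_2 = 2\gamma-1$, so $F_B=0$. Otherwise $q(F_B)=\gamma-2$ by Theorem \ref{noether}, and $\tau(F_B)-1$ is the number of minimal cubic relations. If $B$ is not exceptional, Lemma \ref{petri} gives $\tau(F_B)=1$. If $B$ lies on a surface of degree $\gamma-2$, then both lie on exactly $\binom{\gamma-2}{2}$ independent quadrics, so $Q(B)$ is the coordinate ring of the surface. Its quotient by $(s,s')$ has dimension $\gamma-2$ in degree three, so $\tau(F_B)=\gamma-2$.

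Now let $B = B' \cup B''$ be an essential cut of size $\delta \in \{2,3\}$, and let $\hat B'$, $\hat B''$ be the two sides with a $\PP^1$ attached. A section of $\omega_{\hat B'}$ is determined by its restriction to $B'$. Thus $H^0(\omega_B)$ is the space of pairs $(u',u'') \in H^0(\omega_{\hat B'}) \oplus H^0(\omega_{\hat B''})$ with opposite residues at the $\delta$ points. It surjects onto each factor, and we use the images of $s$ and $s'$ to define the spaces $V',V''$ and the cubic forms of $\hat B',\hat B''$.

If $\delta=2$, then $s$ has no zeros on the attached lines. If $\delta=3$, we may identify the two lines, and each section of $\omega_B$ induces opposite differentials on them. Their contributions to \eqref{cubic} then cancel. In both cases
\[F_B(u) = F_{\hat B'}(u') + F_{\hat B''}(u'').\]
The residues of $s$ and $s'$ span the $(\delta-1)$-dimensional space of possible residues, so $V \to V' \oplus V''$ is surjective. The two summands therefore involve independent variables, and $\partial F_B = \partial F_{\hat B'} \oplus \partial F_{\hat B''}$. A cubic $G$ with $\partial G \subset \partial F_B$ involves only these variables and has no mixed terms. So $q$ and $\tau$ are both additive. They are unchanged by stabilisation, and the result follows by induction on $\gamma$. \end{proof}

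\section{Fibres with Base Points}\label{basesect}

In this section we assume that $|L|$ has base points, so that $C$ has a separating node. We first find a genus one curve.

\begin{prop}\label{degone} $Y$ contains a genus one curve of degree $1$. \end{prop}
\begin{proof} By Lemma \ref{cutlem} we may assume that every separating node of $C$ is a normal point of $Y$. Choose a block $C'$ that meets the rest $C''$ of $C$ in a single node $p$. By stability both have positive genus. We will show that $C'$ has genus one, so that $L.C'=1$.

Let $Y_p$ be the component of $Y$ through $p$. The pull-back of $C$ to each normalised component is connected, so $Y_p$ is the only one that contains components of both $C'$ and $C''$.

Regard $U = H^0(Y,\calO_Y(C))$ as a space of rational functions. The residue maps $U$ onto $H^0(\omega_{C'}) \oplus H^0(\omega_{C''})$, with kernel the constants. Let $U'$ and $U''$ be the preimages of the two summands. These consist of the functions with poles only along $C'$ and only along $C''$, so $U'U'' \subset U$. Taking residues along $C'$, we see that multiplication by $f|_{C'}$ preserves $H^0(\omega_{C'})$ for each $f \in U''$. As $\omega_{C'}$ is globally generated, $f|_{C'}$ is regular, hence constant. Writing $U_0$ for the space of $f \in U''$ that vanish on $C'$, we obtain
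\begin{equation}\label{U0} U'' = \C \oplus U_0, \qquad U'U_0 \subset U''. \end{equation}

We claim that $U_0|_{Y_p} \neq 0$. Otherwise every component of $C''$ in $Y_p$ lies in $N$. All nodes on such a component are separating, so are normal points of $Y$, and every component of $C$ that meets it also lies in $Y_p$. By connectedness $C'' \subset N$, which is impossible as $C''$ has positive genus.

Next we claim that $C' \subset Y_p$. If a component of $C'$ lies on another component $Y_1$ of $Y$, then each $f \in U''$ has no poles on $Y_1$, so is constant there. Hence $U_0$ is the kernel of restriction from $U''$ to $Y_1$, and $U'U_0 \subset U_0$. So $U'|_{Y_p}$ preserves a nonzero finite-dimensional subspace of the function field of $Y_p$, and consists of constants. This is false, as some element of $U'$ has a pole along the branch of $C'$ at $p$.

It follows that $\dim U'|_{Y_p} = p_a(C')+1$. The product of two nonzero subspaces of a field over $\C$, of dimensions $d$ and $d'$, spans a space of dimension at least $d+d'-1$ (Hopf's lemma). So \eqref{U0} gives
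\[p_a(C') + \dim U_0|_{Y_p} \leq \dim U''|_{Y_p} \leq 1 + \dim U_0|_{Y_p},\]
and $p_a(C')=1$. \end{proof}

We now turn to the ring $R = R(C)$. Write $\omega = \omega_C$, $W=R_1$ and $W_i = H^0(\omega_i)$, and let $\m$ denote the irrelevant ideal of any graded ring. We have $\omega|_{C_i} = \omega_i(D_i)$ with $D_i \neq 0$. The ideal $I \subset R$ of $N$ has graded pieces $I_n = \bigoplus_i H^0(\omega_i \otimes \omega^{n-1})$. If $n \geq 2$, then $H^1(\omega_Z \otimes \omega^{n-1})=0$ for every subcurve $Z \subset C$. So in these degrees $R_n \to H^0(C_i,\omega^n)$ is surjective, and
\begin{equation}\label{RN} R_n/I_n = H^0(N,\omega^n) \quad \text{has dimension } n\nu+\kappa. \end{equation}

Let $M_i$ be the kernel of $W_i \otimes \calO_{C_i} \to \omega_i$.

\begin{lemma}\label{pencil} Let $\mathcal{F}$ be $\omega^n|_{C_i}$ with $n \geq 2$, or $\omega_i \otimes \omega^n$ with $n \geq 1$. Then $H^1(M_i \otimes \mathcal{F})=0$, and the maps
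\[W_i \otimes H^0(\mathcal{F}) \to H^0(\omega_i \otimes \mathcal{F}), \qquad \textstyle\bigwedge^2W_i \otimes H^0(\mathcal{F}) \to H^0(M_i \otimes \omega_i \otimes \mathcal{F})\]
are surjective. In particular $WR_{n-1}=I_n$ for $n \geq 3$, and $WI_3$ has codimension $\nu+2\kappa$ in $I_4$. \end{lemma}
\begin{proof} If $g_i=1$ then $M_i=0$. Otherwise, two sections that generate $\omega_i$ give a sequence $0 \to \omega_i^{-1} \to M_i \to \calO^{g_i-2} \to 0$. So $M_i$ and $\bigwedge^2M_i$ are extensions of copies of $\calO$ and $\omega_i^{-1}$. Since $D_i \neq 0$, Serre duality gives $H^1(\mathcal{F}) = H^1(\mathcal{F} \otimes \omega_i^{-1})=0$. Hence $H^1(M_i \otimes \mathcal{F}) = H^1(\bigwedge^2M_i \otimes \mathcal{F})=0$, which gives both surjections. In particular $WI_3 = \bigoplus_i H^0(\omega_i^2 \otimes \omega^2)$, and this has codimension $\sum \deg D_i$ in $I_4$. \end{proof}

We study the relations of $R$ in two steps. The first concerns $\overline{R} = R/WR$.

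\begin{lemma}\label{Rbar} The ring $\overline{R}$ is generated in degrees two and three, and $\dim \overline{R}_3 = 3\nu+\kappa$. The ideal $\overline{J}$ of a minimal presentation of $\overline{R}$ satisfies $\overline{J} \cap \m^3 \subset \m\overline{J}$. \end{lemma}
\begin{proof} As $N$ is a disjoint union of points and trees of rational curves, the complete linear systems of $\omega|_N$ and $\omega^2|_N$ embed it as a $2$-regular scheme. So the coordinate ring $G$ of the first embedding has $G_n = H^0(N,\omega^n)$ for $n \geq 1$, and both $G$ and its second Veronese subring are defined by quadrics. By Lemma \ref{pencil} and \eqref{RN}, $\overline{R}_n = G_n$ for $n \geq 3$, and $\overline{R}_2 \to G_2$ is surjective with kernel annihilated by $\m$. This proves the first sentence.

A relation in $\m^3$ has degree at least six. In degree six it is a cubic in the generators of degree two, so it follows from the quadrics in those generators. It remains to show that the ring $T$ defined by the relations of degree at most six has $T_n=G_n$ for $n \geq 7$. Define $G_1^{\otimes n} \to T_n$ by multiplying consecutive factors in pairs, with a final triple if $n$ is odd, and taking the product in $T$. This is well defined because the kernel of $T_2 \to G_2$ annihilates $\m$, and it is surjective because $T_3^2 \subset T_2^3$. Since $T_4=G_4$ and $T_5=G_5$, it is invariant under adjacent transpositions. It also kills the quadrics defining $G$, so factors through $G_n$. Hence $T_n=G_n$. \end{proof}

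The second step concerns the syzygy module $\Sigma$, where $\Sigma_n$ is the kernel of $W \otimes R_{n-1} \to R_n$.

\begin{lemma}\label{syz} The submodule $\m\Sigma$ contains $\Sigma_4 \cap (W \otimes I_3)$, and contains $\Sigma_n$ for all $n \geq 5$. \end{lemma}
\begin{proof} Let $M$ be the kernel of $W \otimes \calO_C \to \omega$, so that $\Sigma_n = H^0(M \otimes \omega^{n-1})$, and let $M' = M \cap (W \otimes \calI_N)$. By Lemma \ref{base},
\[M' \otimes \omega = \bigoplus_j (M_j \otimes \omega_j) \oplus \bigoplus_{i \neq j} (W_i \otimes \omega_j).\]
Put $\Sigma'_n = H^0(M' \otimes \omega^{n-1}) = \Sigma_n \cap (W \otimes I_{n-1})$. As $\Sigma_2$ contains $\bigwedge^2W_j$ and $W_i \otimes W_j$ for $i \neq j$, Lemma \ref{pencil} gives $\Sigma'_n \subset R_{n-2}\Sigma_2$ for $n \geq 4$. It also gives $H^1(M' \otimes \omega^{n-1})=0$ for $n \geq 3$. So $\Sigma_n/\Sigma'_n = H^0(\calK \otimes \omega^{n-1})$ for $n \geq 3$, where $\calK = M/M'$.

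By the snake lemma, $\calK$ is the kernel of
\[W \otimes \calO_N \longrightarrow (\calI_N/\calI_N^2) \otimes \omega = \bigoplus_i \omega_i|_{D_i}.\]
This map is surjective on global sections, because each connected component of $N$ meets each $C_i$ at most once. So $H^1(\calK)=0$ and, as $\omega|_N$ is globally generated, $H^1(\calK \otimes \omega^{n-5})=0$ for $n \geq 5$. Two general elements of $R_2$ generate $\omega^2|_N$ and give an exact sequence
\[0 \longrightarrow \calK \otimes \omega^{n-5} \longrightarrow (\calK \otimes \omega^{n-3})^{\oplus 2} \longrightarrow \calK \otimes \omega^{n-1} \longrightarrow 0.\]
Hence $\Sigma_n = R_2\Sigma_{n-2}+\Sigma'_n$ for $n \geq 5$. \end{proof}

\begin{prop}\label{highrel} The ring $R$ has $b=3\nu+\kappa$ minimal generators of degree three and none of higher degree. If it has $\alpha$ of degree two, then the numbers of minimal relations of degrees four, five and six are
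\[\binom{\alpha+1}{2}+gb-5\nu-3\kappa, \qquad \alpha b-5\nu-\kappa, \qquad \binom{b+1}{2},\]
and there are none of higher degree. \end{prop}
\begin{proof} The first sentence follows from Lemma \ref{Rbar}. Let $R=S/J$ be a minimal presentation, with variables $x_1,\ldots,x_g$ in degree one. We claim that any $f \in J \cap \m^3$ of degree $n \geq 4$ lies in $\m J$.

By Lemma \ref{Rbar}, after subtracting an element of $\m J \subset \m^3$ we may write $f = \sum x_kf_k$ with $f_k \in \m^2$. Then $\sum x_k \otimes f_k$ defines an element of $\Sigma_n$, which lies in $W \otimes I_3$ if $n=4$. By Lemma \ref{syz} it lies in $\m\Sigma$. Each element of $\Sigma$ lifts to a relation, so after subtracting a further element of $\m J$ we may assume that all $f_k \in J$. This proves the claim.

So for $n \geq 4$ the number of minimal relations of degree $n$ is
\[\dim(\m_S^2/\m_S^3)_n - \dim(\m_R^2/\m_R^3)_n.\]
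For $n=4,5,6$ the first term is $\binom{\alpha+1}{2}+gb$, $\alpha b$ and $\binom{b+1}{2}$ respectively, and it vanishes for $n \geq 7$. In these degrees $(\m_R^2)_n=R_n$, while
\[(\m_R^3)_4 = WI_3, \qquad (\m_R^3)_5 = WR_4 = I_5, \qquad (\m_R^3)_6 = WR_5+R_2^3 = R_6.\]
By Lemma \ref{pencil} and \eqref{RN}, the second term is $5\nu+3\kappa$, $5\nu+\kappa$ and $0$ respectively. \end{proof}

\section{Proofs of the Main Results}

\begin{proof}[Proof of Theorem \ref{main}] By Proposition \ref{elephant} it is enough to study $R(C)$. Sections of $\omega_C$ supported on different blocks have product zero, so $Q(C)_n = \bigoplus_i Q(C_i)_n$ for $n \geq 1$. Stabilisation does not change $Q(C_i)$, and the formulae \eqref{Qdim} also hold for blocks of genus one if we put $q=\tau=0$. So Proposition \ref{qtau} gives
\[\dim Q(C)_2 = 2g-m+q, \qquad \dim Q(C)_3 = 3g-2m+2q+\tau.\]
The number of generators of degree two is therefore $3g-3-\dim Q(C)_2 = g-3+m-q$, which equals $a$ by Lemma \ref{base}.

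If $g=2$ and $\kappa=0$, then $R(C)/(s,s') = \C[z]/(z^2)$ with $\deg z=3$, and completing the square gives the sextic. Otherwise, Lemma \ref{artin} (if $\kappa=0$) and Proposition \ref{highrel} (if $\kappa>0$) show that there are $b$ generators of degree three and none of higher degree. The numbers of relations of degrees two and three are then
\begin{align*} \binom{g+1}{2}+a-(3g-3) &= \binom{g-2}{2}+a,\\ \dim Q(C)_3+ga+b-(5g-5) &= (g-2)a+b+\tau-1. \end{align*}
The same two results count the relations of higher degree, except when $C$ is a plane quartic. That is the case $g=3$, $q=1$, in which $Y$ is a quartic surface. \end{proof}

The next proof uses the classification of varieties of minimal degree \cite{eh}.

\begin{proof}[Proof of Theorem \ref{sdthm}] (i) One direction is Proposition \ref{degone}. Conversely, if $|L|$ is base point free, then any curve of degree $1$ maps isomorphically to a line.

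(ii) If $L$ is very ample, any reduced connected curve of degree $2$ is a conic. On a double plane, $|\calO(1)|$ and $|\calO(2)|$ factor through $\PP^2$. So it is enough to show that one of the listed cases holds when $R(Y,L)$ is not generated in degree one. By Theorem \ref{noether}, $C$ then has a cut of size two or is hyperelliptic. In the first case Lemma \ref{cutlem} applies.

In the second case, $|L|$ defines a finite map $\psi\colon Y \to S$ of degree two onto an irreducible surface of degree $g-1$ in $\PP^g$. Write $\psi_*\calO_Y = \calO_S \oplus \mathcal{M}$, with $\mathcal{M}$ reflexive of rank one. By duality $\omega_S$ is a summand of $\psi_*\omega_Y \cong \psi_*\calO_Y$, so $\mathcal{M} \cong \omega_S$. If $S$ is a plane or the Veronese surface, this gives the two double planes. Otherwise $S$ is a smooth scroll or a cone $\PP(1,1,n)$ with $n \geq 2$. For a general ruling $\ell$, the sheaf $\omega_S|_\ell$ modulo torsion is $\calO_\ell(-2)$; on the cone its degree is $\lfloor -(n+2)/n \rfloor$. So the reduced preimage $E$ of $\ell$ has $\psi_*\calO_E = \calO_\ell \oplus \calO_\ell(-2)$, and is a genus one curve of degree $2$.

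(iii) A quadric that contains a plane cubic contains its plane. Similarly, a quadric through a quintic in $\PP(1,1,1,2) \subset \PP^6$ contains $\PP(1,1,1,2)$. So quadrics do not suffice in the listed cases.

Conversely, suppose that they do not suffice. By (ii) we have $a=b=0$, so $\tau>1$ by Theorem \ref{main}. Moreover $C$ has no cut of size two, by (ii) and Lemma \ref{cutlem}. Thus $C$ has an essential cut of size three, or is prime and exceptional.

In the first case, Lemma \ref{cutlem} gives a genus one curve $E = Y' \cap Y''$ of degree $3$, which must be a plane cubic. Suppose that its plane lies in $Y$, say in $Y'$. Then this plane meets $C$ in a line containing all three nodes of the cut. By adjunction a line in $C$ contains exactly three nodes, so this line is the whole of $C'$. This is impossible, as the cut is essential.

In the second case, the quadrics through $C$ cut out an irreducible surface $S$ of degree $n=g-2 \geq 3$. They lift to quadrics through $Y$. As $C$ is general, $Y$ therefore lies on an irreducible threefold $T$ of degree $n$, with general hyperplane section $S$. If $T$ is the cone $\PP(1,1,1,2)$ over the Veronese surface, then $Y$ is a quintic in $T$ because $L^2=10$.

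Otherwise $T$ is a scroll, whose planes cut out the rulings $\ell$ of $S$. We claim that a general $\ell$ meets $C$ in exactly three points. Write the class of the strict transform of $C$ on the minimal resolution of $S$ as $\alpha h+\beta\ell$, where $h$ is the hyperplane class. Then $\alpha n+\beta = 2n+2$. If $S$ is smooth, adjunction with $K_S = -2h+(n-2)\ell$ gives $(\alpha-3)(2n+2-\alpha n)=0$, so $\alpha=3$. If $S$ is a cone, then $\beta$ is the multiplicity of $C$ at the vertex, so $0 \leq \beta \leq 2$. This forces $\alpha=\beta=2$, and $\ell$ meets $C$ at the vertex and at two other points. This proves the claim. So a general line in a general plane of $T$ meets $Y$ in exactly three points, and this plane meets $Y$ along a reduced cubic. \end{proof}

\begin{proof}[Proof of Proposition \ref{sharp}] (i) We have $\nu+\kappa+1 = m \leq g$, and $q$ is at most the sum of $g_i-2$ over the blocks with $g_i \geq 2$. So the conditions are necessary.

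For the converse, let $G$ be a connected trivalent graph of genus $g$ embedded in the sphere, with loops and multiple edges allowed. For each vertex take a copy of $\PP^2$, with its coordinate triangle and a general line. Glue the sides of the triangles in pairs according to the dual triangulation, matching the points where they meet the general lines. By Koll\'ar's gluing theorem \cite[Theorem 5.13]{kollar1} this gives a projective slc surface $Y$, on which the lines form an ample Cartier divisor. The torus-invariant logarithmic $2$-forms glue because the sphere is orientable, so $\omega_Y \cong \calO_Y$. The normalisation sequence shows that $\chi(\calO_Y)$ is the Euler number of the sphere, so $H^1(\calO_Y)=0$. We obtain a polarised slc K3 surface whose general curve $C$ has rational components and dual graph $G$.

It remains to choose $G$. Let $\gamma = g-\nu-\kappa$. If $\gamma=1$, begin with a circle. Otherwise begin with two vertices joined by three edges, and replace a vertex by a triangle $q$ times. The resulting curve has genus $q+2$, has no cut of size at most two, and is not hyperelliptic if $q>0$. So it has invariant $q$, by Theorem \ref{noether} and Proposition \ref{qtau}. Then insert a bigon into an edge $\gamma-q-2$ times. Each insertion raises the genus by one and adds a prime piece of genus two. Finally, if $\kappa>0$, attach to this graph $\kappa-1$ edges ending in loops, and one trivalent tree with $\nu$ inner vertices whose $\nu+1$ other ends carry loops. The result has genus $g$ and the required invariants.

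(ii) Write $g = k_0+\cdots+k_\kappa$ with all $k_i \geq 1$. Let $V_0$ be the blow-up of $\PP^2$ at nine very general points of a smooth cubic $E$. Then $\mathrm{Pic}(V_0) \to \mathrm{Pic}(E)$ is injective, and the normal bundle $\mathcal{N}$ of $E$ has degree zero and infinite order. Let $V_\kappa$ be a second copy of $V_0$, whose anticanonical curve we identify with $E$ by inversion, and let $V_i = \PP_E(\calO \oplus \mathcal{N})$ for $0<i<\kappa$. Gluing these in a chain along copies of $E$ with opposite normal bundles gives a $d$-semistable surface $X_0'$ of Type II. It remains $d$-semistable if the gluings are changed by translations.

On $V_i$ take the divisor $e_i+k_iE$, where $e_i$ is an exceptional curve for $i=0,\kappa$ and a ruling otherwise. These divisors have degree one on each double curve, so after translating the gluings they define a line bundle $H_0$ with $H_0^2=2g-2$. It is the pull-back of an ample bundle $L$ on the slc K3 surface $Y$ obtained by contracting $e_i$ for each $i \in \{0,\kappa\}$ with $k_i=1$. On each component of $Y$, every irreducible curve other than a double curve meets $E$, by the choice of the nine points. As $L.E=1$, the curve $C$ is a chain of irreducible curves of genera $k_0,\ldots,k_\kappa$. So the base locus consists of $\kappa$ points.

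By \cite[Theorem 5.10]{friedman}, $X_0'$ has a smoothing family over a smooth germ, in which the singular fibres are the $d$-semistable locally trivial deformations and lie over a smooth divisor $D$. As $h^1(\calO_{X_0'})=0$ and $h^2(\calO_{X_0'})=1$, the bundle $H_0$ extends over the zero locus of a single function. This function does not vanish identically on $D$, since regluing $V_0$ by a small translation destroys the matching. So $H_0$ extends over an arc that is not contained in $D$. Large multiples of $H_0$ are globally generated with no higher cohomology, so the extension is semiample and its ample model has central fibre $Y$. The total space over the arc has local equations $uv=t^n$ along the double curves. Its standard crepant resolution satisfies Assumption \ref{ass}.

(iii) The table follows from (i) and Theorem \ref{main}. The cases with isolated base points are realised by (ii). The others are realised by constant families of smooth K3 surfaces: a double plane, a quartic, a double quadric, and an elliptic surface polarised by a section plus three fibres. \end{proof}

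\end{document}
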